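\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Growth and strongly free sets: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We work over an arbitrary field $k$. An {\it algebra} is an associative
graded algebra $A=A_0\oplus A_1\oplus\dots$ with finite-dimensional
components; it is {\it connected} when $A_0=k$. We write
$A(t)=\sum_n \dim A_n\,t^n$ for its Hilbert series and $r(A)$ for the
radius of convergence. A {\it graded set} $X$ has finitely many elements
of each degree, and $X(t)=\sum_{x\in X}t^{\deg x}$. These series are
also regarded as functions $[0,\infty]\to[0,\infty]$, which are
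non-decreasing and continuous from the left.

Take a connected algebra $A$ with $r(A)>0$ and a non-empty graded set
$S\subset A$ of homogeneous elements of positive degrees. (For example,
$S$ may be any minimal homogeneous generating set of a nonzero proper
ideal.) Put
$$
  B=A/ASA,\qquad C=B*k\langle S\rangle ,
$$
where $*$ is the free product. The set $S$ is called {\it strongly
free}~\cite{an1}, or {\it inert}~\cite{hl}, if $A(t)=C(t)$ as formal
series.

Extending an estimate of V.~E.~Govorov~\cite{gov} for free algebras,
D.~I.~Piontkovsky~\cite[Theorem~19]{p} obtained the inequality
$$
  B(r(A))\,S(r(A))\ge 1,
$$
and showed that equality is equivalent both to $r(A)=r(C)$ and to strong
freeness of $S$. His proof, the only one known to us, rests on the
theorem that a free product is {\it extremal}: every proper graded
quotient of it has a larger radius of convergence~\cite[Theorem~15]{p}.
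For this he passes to monomial algebras, constructs monomials with
prescribed overlaps, and computes the homology of a quotient by means of
Anick's chains~\cite{an2}. Extremality is then applied to the
Halperin--Lemaire epimorphism~\cite{hl} from $C$ onto an associated
graded algebra of $A$.

We give a direct proof (Theorem~\ref{main}), which uses no homology,
overlaps, or filtrations. Lift a basis of $B$ to a set $V\subset A$ and
treat the products $vs$, with $v\in V$ and $s\in S$, as new letters.
Their generating function is $B(t)S(t)$. If its value at $r(A)$ is at
most $1$, then a single relation between these letters would make $A(t)$
converge at $r(A)$, by comparison with a geometric series
(Lemma~\ref{blocks}). The same lemma gives a short proof of the theorem
on free products (Theorem~\ref{prod}), although Theorem~\ref{main} no
longer depends on it.

One hypothesis must be made explicit. The argument in~\cite{p} uses the
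equality $A(r(A))=\infty$, listed there in Proposition~7(v) as a general
property of graded algebras. It holds for finitely generated algebras
(Proposition~\ref{div}), but can fail for others, and then the theorem
fails too. We assume only this equality, and we show that nothing is lost:
our argument covers every pair $(A,S)$ for which the conclusion is true
(Proposition~\ref{sharp}). These comments, and the numbers of the quoted
statements, refer to the arXiv text~\cite{p}; see also the journal
paper~\cite{p2}.

The ingredients are classical. The spanning set~(\ref{words}) below is
due to D.~Anick~\cite[Section~2]{an1}. Lemma~\ref{blocks} is a weighted
form of Govorov's theorem that free algebras are extremal~\cite{gov}. Its
proof is the folklore argument that a long random text contains any given
word. Multiplying a relation by letters in order to control its ends is a
device used in~\cite{p} as well. For analogues of extremality in group
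theory, see~\cite{kou,sam}. What we add is the application of the lemma
to the letters $vs$, which replaces the homological computation.

\section{Hilbert series at the radius of convergence}

\begin{definition}
A connected algebra $A$ is {\it divergent} if $A(r(A))=\infty$.
\end{definition}

Since $A(0)=1$, a divergent algebra has $r(A)>0$. The next fact is known
(cf.~\cite{an3}); we prove it for completeness.

\begin{prop}\label{div}
Every finitely generated connected algebra $A\ne k$ is divergent.
\end{prop}

\begin{proof}
Put $r=r(A)$ and suppose that $A(r)<\infty$. Then $r<\infty$, because
$A\ne k$. Choose homogeneous generators of positive degrees at most $e$.
For some large $n\ge1$, the space $W=A_n\oplus\dots\oplus A_{n+e-1}$
satisfies $W(r)<1$. Every product of generators splits into factors lying
in $W$, followed by one factor of degree less than $n$. Hence
$$
  A(t)\le \Bigl(\sum_{j\ge0}W(t)^j\Bigr)
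          \Bigl(\sum_{i<n}\dim A_i\,t^i\Bigr).
$$
As $W(t)$ is a polynomial, $W(t)<1$ for some $t>r$. For this $t$ we get
$A(t)<\infty$, a contradiction.
\end{proof}

\begin{remark}
Let $A=k\oplus M$, where $M^2=0$ and $\dim M_n=\lfloor 2^n/n^2\rfloor$
for $n\ge1$. Then $r(A)=1/2$ and $A(1/2)\le1+\pi^2/6<3$, so $A$ is not
divergent. If $S$ consists of one nonzero element of $M_2$, then
$B(1/2)S(1/2)<3/4$. Thus the hypothesis $r(A)>0$ alone does not imply the
inequality of the Introduction.
\end{remark}

\section{Quotients of free algebras and free products}

\begin{lemma}\label{blocks}
Let $X$ be a non-empty graded set of letters of positive degrees, and let
$E$ be the quotient of $k\langle X\rangle$ by a nonzero homogeneous
ideal. There are integers $m,d\ge1$ such that $E(t)<\infty$ for every
real $t>0$ with
$$
  X(t)^m<1+t^d .
$$
In particular, $E(t)<\infty$ whenever $X(t)\le1$.
\end{lemma}

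\begin{proof}
Take a homogeneous element $f\ne0$ of the ideal, of degree $d>0$. Order
the letters linearly, and order the words of each degree
lexicographically (none of them is a proper prefix of another). Let $w$
be the greatest word occurring in $f$, and let $m$ be its number of
letters.

The relation $f=0$ expresses any word containing $w$ through smaller
words of the same degree. There are finitely many words of each degree,
so $E$ is spanned by the words not containing $w$. Cut such a word into
blocks of $m$ letters and a shorter remainder. No block equals $w$, whence
$$
  E(t)\le\Bigl(\sum_{j\ge0}\bigl(X(t)^m-t^d\bigr)^j\Bigr)
         \bigl(1+X(t)+\dots+X(t)^{m-1}\bigr).
$$
The right side is finite when $X(t)^m-t^d<1$.
\end{proof}

The rest of this section is not used in Section~\ref{quot}. It recovers
\cite[Theorem~15]{p}, together with the exact condition for its validity.

\begin{theorem}\label{prod}
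Let $G,H\ne k$ be connected algebras with $\rho=\min\{r(G),r(H)\}>0$.
The algebra $R=G*H$ is extremal if and only if $r(R)<\rho$. This
inequality holds if $G$ and $H$ are divergent, in particular, if they are
finitely generated.
\end{theorem}

\begin{proof}
Choose homogeneous bases of the augmentation ideals of $G$ and $H$, and
call their elements $G$-letters and $H$-letters. The alternating words
form a basis of $R$. Let $X$ be the set of words $hg$, where $h$ is an
$H$-letter and $g$ is a $G$-letter. Then $X$ freely generates a
subalgebra $F$, and the multiplication $G\otimes F\otimes H\to R$ is
bijective. So
$$
  R(t)=G(t)H(t)\sum_{n\ge0}X(t)^n,\qquad X(t)=(G(t)-1)(H(t)-1).
$$
If $G$ and $H$ are divergent, then $X(\rho)=\infty$. Hence $X(t)>1$ for
some $t<\rho$, and $r(R)<\rho$. If $R$ is extremal, then $r(R)<\rho$
because $G$ and $H$ are proper quotients of $R$.

Now assume $r(R)<\rho$. By the formula above and continuity,
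$X(r(R))=1$. Let $J$ be a nonzero homogeneous ideal of $R$. We claim that
$J\cap F\ne0$.

Take a homogeneous element $0\ne c\in J$. If some words $u$ occurring in
$c$ do not begin with an $H$-letter, replace $c$ by $hc$ for an
$H$-letter $h$. The distinct basis words $hu$ do not cancel, since the
other words of $c$ produce only words beginning with $H$-letters of
degree greater than $\deg h$. So we may assume that all words of $c$
begin with $H$-letters. The symmetric step on the right keeps this
property and makes all words end with $G$-letters. Then $c\in F$, as
claimed.

Thus Lemma~\ref{blocks} applies to $E=F/(J\cap F)$. Its condition
$X(t)^m<1+t^d$ holds at $t=r(R)$, hence also at some $t\in(r(R),\rho)$.
For this $t$ we have $(R/J)(t)\le G(t)E(t)H(t)<\infty$, so
$r(R/J)>r(R)$.
\end{proof}

\section{When is a set strongly free?}\label{quot}

Let $A,S,B,C$ be as in the Introduction, and put $r=r(A)>0$. Lift a
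homogeneous basis of $B$ to a set $V\subset A$ of homogeneous elements,
and consider the expressions
\begin{equation}\label{words}
  v_0s_1v_1\cdots s_nv_n\qquad(n\ge0,\ v_i\in V,\ s_i\in S).
\end{equation}
Read in $C$, they form its usual basis. Read in $A$, they span $A$. This
follows by induction on the degree: $A=kV+ASA$, and in a homogeneous
product $asa'$ both $a$ and $a'$ have smaller degree than the product.
Consequently, $S$ is strongly free exactly when the
expressions~(\ref{words}) are linearly independent in $A$.

Introduce the alphabet $X=V\times S$ with $\deg(v,s)=\deg v+\deg s$, so
that
$$
  X(t)=B(t)S(t).
$$
Let $E$ be the image of the homomorphism
$\varphi\colon k\langle X\rangle\to A$, $(v,s)\mapsto vs$. Each
expression~(\ref{words}) is a word in $X$ followed by an element of $V$.
Therefore
\begin{gather}
  A(t)\le C(t)=B(t)\sum_{n\ge0}X(t)^n, \label{AC}\\
  A(t)\le E(t)B(t). \label{AE}
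\end{gather}
By~(\ref{AC}), $r(C)\le r$. For $0<t<r$ the value $B(t)$ is finite, so
$C(t)<\infty$ if and only if $X(t)<1$. The function $X(t)$ is continuous
from the left and strictly increasing where it is finite. Hence
\begin{equation}\label{rad}
  r(C)=r\quad\Longleftrightarrow\quad X(r)\le1 .
\end{equation}
So far $A$ need not be divergent.

\begin{theorem}\label{main}
Let $A$ be divergent (for example, finitely generated). Then
$$
  B(r(A))\,S(r(A))\ge1,
$$
where the left side may be infinite. Moreover, each of the following
statements implies the other two:

{\rm(i)} $B(r(A))\,S(r(A))=1$;

{\rm(ii)} $r(A)=r(C)$;

{\rm(iii)} $S$ is strongly free in $A$.
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii). So if $X(r)>1$, then by~(\ref{rad}) all three
statements are false, and the theorem holds.

Let $X(r)\le1$. We show that all three statements are true. Statement~(ii)
is given by~(\ref{rad}). Since $S$ is non-empty and $B(r)S(r)\le1$, both
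$r$ and $B(r)$ are finite. But $A(r)=\infty$. So~(\ref{AC}) forces
$X(r)=1$, which is~(i), and~(\ref{AE}) forces $E(r)=\infty$. By
Lemma~\ref{blocks}, $\varphi$ is injective.

Fix $s\in S$. Right multiplication by $s$ turns the
expressions~(\ref{words}) into the images under $\varphi$ of the pairwise
distinct words
$$
  (v_0,s_1)(v_1,s_2)\cdots(v_n,s).
$$
These images are linearly independent. Hence so are the
expressions~(\ref{words}), which is~(iii).
\end{proof}

For instance, let $A$ be free on $q$ generators of degree $1$, and let
$S$ consist of $N$ elements of degree $l$. The theorem gives Govorov's
bound $N\ge q^l/B(1/q)$ and shows that exactly the strongly free sets
attain it.

It remains to describe what happens for the other algebras.

\begin{prop}\label{sharp}
Let $A$ be not divergent. Then the conclusion of Theorem~\ref{main} holds
for the pair $(A,S)$ if and only if $B(r)S(r)>1$. It fails for some
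one-element set $S$.
\end{prop}

\begin{proof}
The case $X(r)>1$ of the preceding proof did not use divergence. If
$X(r)\le1$, then (ii) holds by~(\ref{rad}). However, (i) and (iii) cannot
both hold, since by~(\ref{AC}) they would give $A(r)=C(r)=\infty$.

Finally, $A\ne k$ and $A(r)<\infty$ imply that $A$ is
infinite-dimensional and $r<1$. Choose a homogeneous $s\ne0$ of degree so
large that $A(r)\,r^{\deg s}<1$. For $S=\{s\}$ we get $B(r)S(r)<1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{an1} D.~J.~Anick, {\it Non-commutative graded algebras and their
Hilbert series}, J. Algebra {\bf 78} (1982), 120--140.

\bibitem{an3} D.~J.~Anick, {\it The smallest singularity of a Hilbert
series}, Math. Scand. {\bf 51} (1982), 35--44.

\bibitem{an2} D.~J.~Anick, {\it On the homology of associative algebras},
Trans. Amer. Math. Soc. {\bf 296} (1986), 641--659.

\bibitem{gov} V.~E.~Govorov, {\it Graded algebras}, Mat. Zametki
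{\bf 12} (1972), 197--204; English transl., Math. Notes {\bf 12} (1972),
552--556.

\bibitem{hl} S.~Halperin, J.-M.~Lemaire, {\it Suites inertes dans les
alg\`ebres de Lie gradu\'ees}, Math. Scand. {\bf 61} (1987), 39--67.

\bibitem{kou} M.~Koubi, {\it On exponential growth rates for free
groups}, Publ. Mat. {\bf 42} (1998), 499--507.

\bibitem{p} D.~I.~Piontkovsky, {\it Growth and relations in graded
rings}, arXiv:math/9903030 (1999).

\bibitem{p2} D.~I.~Piontkovskii, {\it Hilbert series and relations in
algebras}, Izv. Math. {\bf 64} (2000), 1297--1311.

\bibitem{sam} A.~Sambusetti, {\it Growth tightness of free and
amalgamated products}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 35} (2002),
477--488.

\end{thebibliography}

\end{document}
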